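\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\ol}{\overline}

\begin{document}

\title{\bf A Short Proof of the Global Carleman Estimate for the Cubic
Ginzburg-Landau Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the internal and boundary Carleman
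estimates of Dou, Liao and Zhu for the operator
$y_t-(1+ib)\Delta y+(1+ic)|y|^2y$ in dimensions two and three. The operator
is conjugated by a complex power of the usual weight, after which the
computation is essentially that for the heat equation. The estimates keep all
their terms and all powers of the large parameters, and they hold for a larger
set of coefficients $b,c$.
\end{abstract}

\bigskip
\noindent{\bf Key Words}. Ginzburg-Landau equation, Carleman estimate,
weighted identity, complex weight.

\bigskip
\noindent{\bf 2020 Mathematics Subject Classification}. 35Q56, 93B07, 93C20.

\section{Introduction}

Fix $T>0$ and a bounded domain $\Omega\subset\R^n$, $n=2,3$, whose boundary
$\Gamma$ is of class $C^2$ and has outward unit normal $\nu$. The observation
regions are nonempty open sets $\omega\subset\Omega$ and
$\Gamma_0\subset\Gamma$. Write
\[
Q=(0,T)\times\Omega,\quad \Sigma=(0,T)\times\Gamma,\quad
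Q_\omega=(0,T)\times\omega,\quad \Sigma_0=(0,T)\times\Gamma_0 .
\]
We are concerned with the Ginzburg-Landau operator
\begin{equation}\label{F}
\cF y=y_t-(1+ib)\Delta y+(1+ic)|y|^2y,\qquad b,c\in\R .
\end{equation}
The equation $\cF y=0$ is a basic model for waves subject to both dissipation
and dispersion; see \cite{AK} for the physical background.

Global Carleman estimates for the heat operator are due to Fursikov and
Imanuvilov \cite{FI}. They were extended to the linear part of \eqref{F} by Fu
\cite{Fu} and by Rosier and Zhang \cite{RZ}. Without a bound on $y$, these
estimates cannot absorb a cubic term. Dou, Liao and Zhu \cite{DLZ} kept that
term inside the operator, obtained Carleman estimates for $\cF$ itself, and
applied them to state observation. Nonlinear Carleman estimates were also
proved by Boulakia, Grandmont and Osses \cite{BGO} for the bistable equation,
and by Le Balc'h and Martin \cite{LM} for the cubic Schr\"odinger equation.
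The recent logarithmic convexity approach of \cite{DuLZ} covers the linear
Ginzburg-Landau equation only.

The proof in \cite{DLZ} starts from the weighted identity of \cite{FLZ} for
$v=e^{\ell}y$, and distributes the cubic term between the two parts of the
conjugated operator. This leaves terms of principal order containing
$\operatorname{Im}(\ol vv_t)$. The longest step of that proof removes them by
substituting the equation for $v_t$ and integrating by parts again. A cut-off
argument then removes a local gradient term.

The purpose of this paper is to give a simpler proof. It differs from that of
\cite{DLZ} in three respects.
\begin{itemize}
\item We take $v=e^{(1-ib)\ell}y$. The time derivative and the first order
terms then combine into a multiple of one \emph{real} vector field. The
weighted identity follows from the product rule in a few lines, and
$\operatorname{Im}(\ol vv_t)$ never has to be estimated.
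\item The terms $|y|^6$ and $|y|^2|\nabla y|^2$ are not sought from that
identity. They come from the $L^4$ energy estimate, by completing a square.
\item The multiplier is chosen so that the gradient is controlled on all of
$\Omega$, including $\omega$. No cut-off argument is needed.
\end{itemize}
The other ingredients are known. The weights, and the use of the pair
$\pm\psi$ for the Neumann condition, come from \cite{FI} and are also used in
\cite{DLZ}. Working with a pointwise identity follows \cite{Fu,FLZ}. A cubic
term is placed in the symmetric part of the operator in \cite{DLZ,LM}. The
multiplier $|y|^2\ol y$ is classical in the existence theory for \eqref{F}
(e.g., \cite{DGL}). We do not use any earlier Carleman estimate or weighted
identity.

Section \ref{s2} contains the statements. In Section \ref{s3} we derive the
identity, prove the estimates for regular functions, and extend them to the
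energy class. This last point is left implicit in \cite{DLZ}.

\section{Global Carleman estimates for the Ginzburg-Landau operator}\label{s2}

The weights are built from real functions $\psi_1,\psi_2\in C^2(\ol\Omega)$
such that
\begin{gather}
\psi_1>0\ \text{ in }\Omega,\qquad \psi_1=0\ \text{ on }\Gamma,\qquad
\nabla\psi_1\ne0\ \text{ on }\ol\Omega\setminus\omega,\label{psi1}\\
\nabla\psi_2\ne0\ \text{ on }\ol\Omega,\qquad
\partial_\nu\psi_2\le0\ \text{ on }\Gamma\setminus\Gamma_0.\label{psi2}
\end{gather}
A function $\psi_1$ is constructed in \cite[Chapter I, Lemma 1.1]{FI}. The same
construction on a domain enlarged across $\Gamma_0$, with the critical points
placed outside $\ol\Omega$, gives $\psi_2$. These are the functions used in
\cite{DLZ}, but any functions satisfying \eqref{psi1} and \eqref{psi2} will do.

For a nonzero real $\psi\in C^2(\ol\Omega)$ and $\lambda,\mu\ge1$, set
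\begin{equation}\label{weights}
\varphi=\frac{e^{\mu\psi}}{t(T-t)},\qquad
\ell=\lambda\,\frac{e^{\mu\psi}-e^{2\mu\|\psi\|_\infty}}{t(T-t)},\qquad
\theta=e^\ell .
\end{equation}
We write $\varphi_j,\theta_j$ when $\psi=\psi_j$, and omit $dxdt$ and
$d\Gamma dt$ from integrals. The quantity to be estimated is
\begin{align*}
\cI_\psi(y)={}&\int_Q(\lambda\varphi)^{-1}\theta^2\big(|y_t|^2+|\Delta y|^2\big)
+\int_Q\theta^2\big(|y|^6+|y|^2|\nabla y|^2\big)\\
&+\lambda\mu^2\int_Q\theta^2\varphi\big(\lambda^2\mu^2\varphi^2|y|^2
+|\nabla y|^2+\lambda\varphi|y|^4\big).
\end{align*}
Let
\[
\zeta=1-ib,\qquad m=|\zeta|^2=1+b^2,\qquad
\alpha_2=\frac{1+bc}{m},\qquad \beta_2=\frac{c-b}{m}.
\]
As in \cite{DLZ}, we normalize the operator to
\[
\cG y=-\frac{\cF y}{1+ib}=\cP y-(\alpha_2+i\beta_2)|y|^2y,
\qquad\text{where}\quad \cP y=-\frac{\zeta}{m}y_t+\Delta y .
\]
Our assumption on the coefficients is the following.

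\begin{condition}\label{cond}
$|b|\le1$ and $|\beta_2|\le1/3$.
\end{condition}

\begin{remark}
Since $\alpha_2=1+b\beta_2$, Condition \ref{cond} gives $\alpha_2\ge2/3$. The
assumption in \cite{DLZ} is $|b|\le r_0<1$, $\alpha_2>0$ and
$|\beta_2|\le\delta_0\alpha_2$ with $\delta_0<1/8$. It yields
$8|\beta_2|\le1+|\beta_2|$, that is, $|\beta_2|\le1/7$, and so it implies
Condition \ref{cond}.
\end{remark}

Let $\cH=H_0^1(\Omega)$ for the Dirichlet condition $y=0$ on $\Sigma$, and
$\cH=H^1(\Omega)$ for the Neumann condition $\partial_\nu y=0$ on $\Sigma$. We
call $y\in C([0,T];L^2(\Omega))\cap L^2(0,T;\cH)$ \emph{admissible} if
$\cG y\in L^2(Q)$ and the boundary condition holds in the usual weak sense.
This means that, with $f=\cF y\in L^2(Q)$,
\begin{equation}\label{weak}
\frac{d}{dt}\int_\Omega y\ol\phi+(1+ib)\int_\Omega\nabla y\cdot\nabla\ol\phi
+(1+ic)\int_\Omega|y|^2y\ol\phi=\int_\Omega f\ol\phi
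\qquad\text{for all }\phi\in\cH,
\end{equation}
as distributions on $(0,T)$. The cubic term makes sense because
$\||y|^3\|_{L^{6/5}}\le\|y\|_{L^2}\|y\|_{L^6}^2$ is integrable in time.

The following are Theorems 2.1 and 2.2 of \cite{DLZ}, under the weaker
Condition \ref{cond}.

\begin{theorem}\label{T1}
Under Condition \ref{cond} there are $\mu_1,C>0$, and for each $\mu\ge\mu_1$ a
number $\lambda_1$, with the following property. If $\lambda\ge\lambda_1$ and
$y$ is admissible for the Dirichlet or the Neumann condition, then
\begin{equation}\label{C1}
\cI_{\psi_1}(y)\le C\Big[\int_Q\theta_1^2|\cG y|^2+\lambda^2\mu^2
\int_{Q_\omega}\theta_1^2\varphi_1^2\big(\lambda\mu^2\varphi_1|y|^2+|y|^4\big)\Big].
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Under Condition \ref{cond} there are $\mu_2,C>0$, and for each $\mu\ge\mu_2$ a
number $\lambda_2$, with the following property. If $\lambda\ge\lambda_2$ and
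$y$ is admissible for the Dirichlet condition, then
\begin{equation}\label{C2}
\cI_{\psi_2}(y)\le C\Big[\int_Q\theta_2^2|\cG y|^2+\lambda\mu\int_{\Sigma_0}
\varphi_2\theta_2^2\,\partial_\nu\psi_2\,|\partial_\nu y|^2\Big].
\end{equation}
\end{theorem}

Throughout, $C$ and the constants implied by $O(\cdot)$ may depend on
$\Omega,\omega,T,b,c$ and $\psi$, but not on $y$, $\lambda$ or $\mu$. The
thresholds $\lambda_j$ depend on $\mu$, as they do in the proof in \cite{DLZ},
but not on $y$.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s3}

The dot product of complex vectors is bilinear, so that $|X|^2=X\cdot\ol X$.

\subsection{A weighted identity with a complex weight}

Let $\ell$ be given by \eqref{weights}, let $y\in C^1((0,T);H^2(\Omega))$, and
put
\[
v=e^{\zeta\ell}y,\qquad D=\frac1m\partial_t+2\nabla\ell\cdot\nabla,\qquad
W=\frac{\ell_t}{m}+|\nabla\ell|^2 .
\]
Thus $|v|=\theta|y|$, and $D$ and $W$ are real. Differentiating
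$y=e^{-\zeta\ell}v$ gives
\[
-e^{\zeta\ell}\cP y=\zeta\big(Dv+(\Delta\ell)v\big)-\Delta v-\zeta^2Wv .
\]
For a real function $q\in C^1((0,T)\times\ol\Omega)$, define
\[
I_1=-\Delta v-mWv+\alpha_2|y|^2v,\qquad I_2=Dv+(q+2ibW)v .
\]
Because $\zeta^2=m-2ib\zeta$, we have
\begin{equation}\label{R}
R:=I_1+\zeta I_2=-e^{\zeta\ell}\cG y-i\beta_2|y|^2v+\zeta(q-\Delta\ell)v .
\end{equation}
Because $\Re\zeta=1$, we have
\begin{equation}\label{quarter}
\Re(I_1\ol{I_2})=\Re(R\ol{I_2})-|I_2|^2\le\tfrac14|R|^2 .
\end{equation}

\begin{lemma}\label{L1}
Let $E=|\nabla v|^2-mW|v|^2+\frac{\alpha_2}2\theta^2|y|^4$ and
$V=\Re(\ol{I_2}\nabla v)-E\nabla\ell$. Then, almost everywhere in $Q$,
\begin{equation}\label{id}
\begin{aligned}
&\Re(I_1\ol{I_2})-\frac{E_t}{2m}+\nabla\cdot V\\
&\quad=2\sum_{j,k=1}^n\ell_{x_jx_k}v_{x_j}\ol v_{x_k}
+\Re\big[v\nabla\ol v\cdot\nabla(q+2ibW)\big]+\frac m2(DW)|v|^2\\
&\qquad+(q-\Delta\ell)E+\frac{\alpha_2}2(D\ell+q)\theta^2|y|^4 .
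\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We have $-\Re(\ol{I_2}\Delta v)=-\nabla\cdot\Re(\ol{I_2}\nabla v)
+\Re(\nabla\ol v\cdot\nabla I_2)$ and $\Re(\ol vI_2)=(\frac12D+q)|v|^2$. Apart
from this divergence, the three terms of $I_1$ therefore contribute
\begin{align*}
\Re(\nabla\ol v\cdot\nabla I_2)&=\big(\tfrac12D+q\big)|\nabla v|^2
+2\sum_{j,k}\ell_{x_jx_k}v_{x_j}\ol v_{x_k}
+\Re\big[v\nabla\ol v\cdot\nabla(q+2ibW)\big],\\
-mW\Re(\ol vI_2)&=\big(\tfrac12D+q\big)\big(-mW|v|^2\big)+\tfrac m2(DW)|v|^2,\\
\alpha_2|y|^2\Re(\ol vI_2)&=\big(\tfrac12D+q\big)
\big(\tfrac{\alpha_2}2\theta^2|y|^4\big)+\tfrac{\alpha_2}2(D\ell+q)\theta^2|y|^4 ,
\end{align*}
where the last line uses $|y|^2=e^{-2\ell}|v|^2$. Add these and note that
\[
\big(\tfrac12D+q\big)E=\frac{E_t}{2m}+\nabla\cdot(E\nabla\ell)+(q-\Delta\ell)E.
\qedhere
\]
\end{proof}

\subsection{Proof of the estimates for regular functions}\label{ss2}

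Let $\cD$ be the space of functions in $H^2(\Omega)$ satisfying the boundary
condition under consideration. In this subsection we assume that
$ty\in C^1([0,T];\cD)$. Then $V(t,\cdot)\in W^{1,1}(\Omega)$, so the divergence
theorem applies. Since $\theta$ decays exponentially at $t=0$ and $t=T$,
integration by parts in time produces no boundary terms.

In the first three steps, $\psi\in C^2(\ol\Omega)$ is any real function with
\[
\sigma:=\min_{\ol\Omega\setminus\omega}|\nabla\psi|>0,
\]
and $\omega$ is allowed to be empty.

\medskip
{\it Step 1. The leading terms.} Put $s=\lambda\mu\varphi$, so that
$\nabla\ell=s\nabla\psi$ and $\nabla s=\mu s\nabla\psi$. The function
$\tau=1/(t(T-t))$ satisfies $\tau\ge4/T^2$, $|\tau'|\le C\tau^2$ and
$|\tau''|\le C\tau^3$. As $\ell$ and $s$ are linear in $\lambda\tau$, for each
$\mu$ and all sufficiently large $\lambda$ we have
\begin{equation}\label{large}
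s\ge\mu^2,\qquad |\ell_t|+|s_t|\le s^2/\mu,\qquad |\ell_{tt}|\le s^3
\qquad\text{in }Q.
\end{equation}
This is our only requirement on $\lambda$. Choose
\[
q=\mu s\Big(|\nabla\psi|^2+\frac{\sigma^2}{m}\Big).
\]
By \eqref{large}, $q=O(s^2/\mu)$, $\nabla q=O(s^2)$, and
\begin{align*}
\ell_{x_jx_k}&=\mu s\psi_{x_j}\psi_{x_k}+O(s), &
q-\Delta\ell&=\mu s\sigma^2/m+O(s),\\
W&=s^2|\nabla\psi|^2+O(s^2/\mu), &
D\ell&=2s^2|\nabla\psi|^2+O(s^2/\mu),\\
\nabla W&=2\mu s^2|\nabla\psi|^2\nabla\psi+O(s^2), &
DW&=4\mu s^3|\nabla\psi|^4+O(s^3).
\end{align*}
All the remainders contribute $O(K/\mu)$ to the right side of \eqref{id}, where
\[
K=\mu s|\nabla v|^2+\mu s^3|v|^2+s^2\theta^2|y|^4 .
\]
Let $X=\nabla\psi\cdot\nabla v$ and $Y=s|\nabla\psi|^2v$. Up to $O(K/\mu)$, the
first three terms on the right of \eqref{id} add up to
\[
2\mu s\big(|X|^2+2\Re(ibY\ol X)+m|Y|^2\big)
=2\mu s\big(|X+ibY|^2+|Y|^2\big)\ge2\mu s^3|\nabla\psi|^4|v|^2,
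\]
and the last two add up to
\[
\frac{\sigma^2}{m}\mu s|\nabla v|^2-\sigma^2|\nabla\psi|^2\mu s^3|v|^2
+\alpha_2|\nabla\psi|^2s^2\theta^2|y|^4 .
\]
On the other hand, \eqref{R}, $|\beta_2|\le1/3$ and $\mu^2s^2\le s^3$ give
\begin{equation}\label{Rbound}
\tfrac14|R|^2\le\tfrac34\theta^2|\cG y|^2+\tfrac1{12}\theta^2|y|^6+CK/\mu .
\end{equation}
Integrate \eqref{id} over $Q$, and use \eqref{quarter}, $m\le2$ and
$\alpha_2\ge2/3$. The result is
\begin{equation}\label{step1}
\begin{aligned}
&\int_Q\Big[\frac{\sigma^2}{2}\mu s|\nabla v|^2
+|\nabla\psi|^2\big(2|\nabla\psi|^2-\sigma^2\big)\mu s^3|v|^2
+\frac23|\nabla\psi|^2s^2\theta^2|y|^4\Big]\\
&\qquad\le\int_Q\Big[\frac34\theta^2|\cG y|^2+\frac1{12}\theta^2|y|^6
+\frac{C}{\mu}K\Big]+\int_\Sigma V\cdot\nu .
\end{aligned}
\end{equation}

\medskip
{\it Step 2. The sextic term.} Write $\ol y\nabla y=A+iB$ with real vectors
$A,B$, and put $L=|y|^2\nabla\ell$ and $Z=|B-b(A+L)|^2+2|A|^2$. Since
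$\nabla|y|^2=2A$,
\begin{equation}\label{square}
\begin{aligned}
\theta^{-2}\Re\big[(1+ib)\nabla y\cdot\nabla(\theta^2|y|^2\ol y)\big]
&=|A|^2+|B|^2+2(A+L)\cdot(A-bB)\\
&=Z+(1-b^2)|A+L|^2-|L|^2 .
\end{aligned}
\end{equation}
Multiply \eqref{F} by $\theta^2|y|^2\ol y$, integrate by parts and take real
parts. As $|b|\le1$, we get
\[
\int_Q\theta^2\big(|y|^6+Z\big)\le\int_Q\theta^2\Big[|\cF y||y|^3
+\Big(|\nabla\ell|^2+\frac{\ell_t}2\Big)|y|^4\Big].
\]
Here $|\cF y||y|^3\le|\cG y|^2+\frac12|y|^6$, because $m\le2$. Hence
\begin{equation}\label{step2}
\int_Q\theta^2\big(|y|^6+2Z\big)\le\int_Q\Big[2\theta^2|\cG y|^2
+2|\nabla\psi|^2s^2\theta^2|y|^4+\frac K\mu\Big].
\end{equation}

Insert \eqref{step2} in \eqref{step1}. The sextic term disappears, the
coefficient $\frac23$ becomes $\frac12$, and $\frac34$ becomes $\frac{11}{12}$.
Outside $\omega$ the integrand on the left is then at least $2\kappa K$, where
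$2\kappa=\min\{\sigma^2/2,\sigma^4\}$. In $\omega$ it is at least
$2\kappa K-C\theta^2(\mu s^3|y|^2+s^2|y|^4)$, since the gradient term carries
no factor $|\nabla\psi|$. For all large $\mu$ we can thus absorb $CK/\mu$, and
\begin{equation}\label{core}
\kappa\int_QK\le\frac{11}{12}\int_Q\theta^2|\cG y|^2+\int_\Sigma V\cdot\nu
+C\cL_\psi(y),
\end{equation}
where $\cL_\psi(y)=\int_{Q_\omega}\theta^2(\mu s^3|y|^2+s^2|y|^4)$. For
$\psi=\psi_1$ this is the local term in \eqref{C1}.

\medskip
{\it Step 3. The remaining terms.} Let
$w=(\lambda\varphi)^{-1}\theta^2=\mu\theta^2/s$. Then
\[
\cI_\psi(y)=\int_Qw\big(|y_t|^2+|\Delta y|^2\big)
+\int_Q\theta^2\big(|y|^6+|y|^2|\nabla y|^2+\mu s^3|y|^2+\mu s|\nabla y|^2
+s^2|y|^4\big).
\]
We claim that
\begin{equation}\label{claim}
\cI_\psi(y)\le C\int_Q\big(K+\theta^2|\cG y|^2\big).
\end{equation}
For the second integral, this follows from \eqref{step2} and the inequalities
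\[
\theta|\nabla y|\le|\nabla v|+Cs|v|,\qquad
|y|^2|\nabla y|^2=|A|^2+|B|^2\le C\big(Z+s^2|y|^4\big).
\]
For the first we use the standard energy estimate. Multiplying $\cP y$ by
$w\ol y_t$ gives
\[
\frac1m\int_Qw|y_t|^2=\frac12\int_Qw_t|\nabla y|^2
-\Re\int_Q\ol y_t\big(w\cP y+\nabla w\cdot\nabla y\big).
\]
By \eqref{large}, $w\le\theta^2$, $|\nabla w|\le Csw$ and $|w_t|\le Cs^2w$.
Young's inequality and $\Delta y=\cP y+\zeta y_t/m$ now yield
\[
\int_Qw\big(|y_t|^2+|\Delta y|^2\big)\le C\int_Qw\big(|\cP y|^2+s^2|\nabla y|^2\big)
\le C\int_Q\theta^2\big(|\cG y|^2+|y|^6+\mu s|\nabla y|^2\big),
\]
which proves \eqref{claim}. Add $\frac1{12}\int_Q\theta^2|\cG y|^2$ to both
sides of \eqref{core} and apply \eqref{claim}. For some $\kappa_0>0$
independent of $y,\lambda,\mu$, we obtain
\begin{equation}\label{master}
\kappa_0\,\cI_\psi(y)\le\int_Q\theta^2|\cG y|^2+\int_\Sigma V\cdot\nu
+C\cL_\psi(y).
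\end{equation}

\medskip
{\it Step 4. The boundary term.} Suppose that $y=0$ on $\Sigma$. There
$v=v_t=0$ and $\nabla v=(\partial_\nu v)\nu$, so
$I_2=2\,\partial_\nu\ell\,\partial_\nu v$, $E=|\partial_\nu v|^2$, and
\[
V\cdot\nu=\partial_\nu\ell\,|\partial_\nu v|^2
=\lambda\mu\varphi\theta^2\,\partial_\nu\psi\,|\partial_\nu y|^2 .
\]
For $\psi=\psi_1$ this is nonpositive, and \eqref{master} gives \eqref{C1}. For
$\psi=\psi_2$ it is nonpositive outside $\Sigma_0$, and \eqref{master} with
$\omega=\emptyset$ gives \eqref{C2}.

Suppose now that $\partial_\nu y=0$ on $\Sigma$. Following \cite{FI}, we use
both $\psi=\psi_1$ and $\psi=-\psi_1$. Since $\psi_1=0$ on $\Gamma$, the values
of $\ell,\ell_t,q,v,v_t$ on $\Sigma$ are the same for the two choices, whereas
$\nabla\ell=p\nu$ with $p=\pm s\,\partial_\nu\psi_1$. On $\Sigma$ we have
\[
\partial_\nu v=\zeta pv,\qquad \nabla\ell\cdot\nabla v=\zeta p^2v,\qquad
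|\nabla v|^2=\theta^2|\nabla y|^2+mp^2|v|^2,\qquad W=\frac{\ell_t}m+p^2 .
\]
So $I_2$ and $E$ are even in $p$, and
$V\cdot\nu=p\,[\Re(\zeta v\ol{I_2})-E]$ is odd in $p$. When the two
inequalities \eqref{master} are added, the boundary integrals cancel. Discard
$\cI_{-\psi_1}(y)\ge0$. As $\psi_1\ge0$, the weights $\theta$ and $s$ for
$-\psi_1$ do not exceed those for $\psi_1$, and \eqref{C1} follows.\qed

\subsection{Passage to admissible functions}

Let $\cX=H^1(0,T;L^2(\Omega))\cap L^2(0,T;\cD)$. We need two standard linear
facts. First, $C^1([0,T];\cD)$ is dense in $\cX$, and $\cX$ embeds continuously
in $C([0,T];H^1(\Omega))$ \cite[Chapter 1]{LiMa}. Second, if
$z\in C([0,T];L^2(\Omega))\cap L^2(0,T;\cH)$ is a weak solution of
$z_t-(1+ib)\Delta z=h\in L^2(Q)$ with $z(0)=0$, then $z\in\cX$. Indeed, the
coefficients of $z$ and $h$ along an eigenfunction of $-\Delta$ with eigenvalue
$a_j$ satisfy $a_j\|z_j\|_{L^2(0,T)}\le\|h_j\|_{L^2(0,T)}$ by Duhamel's
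formula, and the domain of the Laplacian is $\cD$ because $\Gamma$ is $C^2$.

\begin{lemma}\label{L2}
If $|b|\le1$ and $y$ is admissible, then $ty\in\cX$.
\end{lemma}

\begin{proof}
The function $z=ty$ solves the linear problem above with
$h=y+tf-(1+ic)t|y|^2y$. It thus suffices to show that $t|y|^3\in L^2(Q)$. We
repeat Step 2 with a truncated multiplier. For $j,k\ge1$ and $\xi\in\mathbb C$
put
\[
g_j(\xi)=\min\{|\xi|^3,k|\xi|,j\}\frac{\xi}{|\xi|},\qquad
G_j(\xi)=\int_0^{|\xi|}\min\{r^3,kr,j\}\,dr ,
\]
with $g_j(0)=0$. The map $g_j$ is bounded and $3k$-Lipschitz, and
$0\le G_j(\xi)\le|\xi||g_j(\xi)|$.

Mollify \eqref{weak} in time, and let $y^\varepsilon$ be the mollification of
$y$. Take $\phi=t^2g_j(y^\varepsilon)$ and integrate the real part over
$(\delta,T-\delta)$, using
$\Re\big(y_t^\varepsilon\,\ol{g_j(y^\varepsilon)}\big)=\partial_tG_j(y^\varepsilon)$.
Along a sequence $\varepsilon\to0$, $g_j(y^\varepsilon)$ tends to $g_j(y)$
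boundedly almost everywhere and weakly in $L^2(\delta,T-\delta;H^1(\Omega))$.
The mollifications of $\nabla y$ and $f$ converge in $L^2$, and that of
$|y|^2y$ converges in $L^1$. We may therefore let $\varepsilon\to0$ and then
$\delta\to0$. Dropping the nonnegative term at $t=T$, we find
\[
\int_Qt^2\Big(\Re\big[(1+ib)\nabla y\cdot\nabla\ol{g_j(y)}\big]
+|y|^3|g_j(y)|\Big)\le\int_Qt|g_j(y)|\big(2|y|+t|f|\big).
\]
Let $j\to\infty$. Then $g_j(y)$ tends to $g=\min\{|y|^2,k\}\,y$ in
$L^2(0,T;H^1(\Omega))$, since the two agree where $k|y|\le j$ and their
gradients are bounded by $3k|\nabla y|$. The limiting gradient term is
nonnegative: it equals $k|\nabla y|^2$ where $|y|^2\ge k$, and elsewhere it is
given by \eqref{square} with $\theta=1$ and $L=0$. As $|y|^3\ge|g|$, the
Cauchy-Schwarz inequality gives
$\|tg\|_{L^2(Q)}\le2\|y\|_{L^2(Q)}+T\|f\|_{L^2(Q)}$. Now let $k\to\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{T1} and \ref{T2}]
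Let $y$ be admissible, and choose $z_k\in C^1([0,T];\cD)$ converging to $z=ty$
in $\cX$. Subsection \ref{ss2} applies to $y_k=z_k/t$. By Sobolev's embedding,
$z_k\to z$ in $L^\infty(0,T;L^6(\Omega))$ and $\nabla z_k\to\nabla z$ in
$L^2(0,T;L^3(\Omega))$. Hence $|z_k|^2z_k\to|z|^2z$ and
$z_k\nabla z_k\to z\nabla z$ in $L^2(Q)$. By the trace theorem,
$\partial_\nu z_k\to\partial_\nu z$ in $L^2(\Sigma)$. For fixed $\lambda$ and
$\mu$, the product of $\theta$ with any powers of $t$ and $\varphi$ is bounded.
So every term of \eqref{C1} and \eqref{C2} passes to the limit.
\end{proof}

\begin{remark}
Condition \ref{cond} was chosen to keep the arithmetic simple. The same proof
gives Theorem \ref{T1} whenever
\begin{equation}\label{wide}
b^2<3,\qquad (c-b)^2<4(3-b^2)(1+bc).
\end{equation}
Indeed, with $\gamma=m/(3-b^2)$, the expression \eqref{square} equals
\[
|B-b(A+L)|^2+(3-b^2)\Big|A+\frac{1-b^2}{3-b^2}L\Big|^2-\gamma|L|^2 .
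\]
Take the first two terms as $Z$; in particular, Lemma \ref{L2} still holds.
The size of the coefficient of $|\cG y|^2$ is irrelevant to \eqref{C1}. At the
cost of enlarging it and $C$, Young's inequality lets us replace $\frac1{12}$
in \eqref{Rbound} by any number above $\beta_2^2/4$, and the coefficient $2$ of
the quartic term in \eqref{step2} by any number above $\gamma$. Keep
$\sigma^2/m$ and $\alpha_2$ in \eqref{step1} in place of $\sigma^2/2$ and
$\frac23$. The absorption in Step 2 then needs only
$\alpha_2>\gamma\beta_2^2/4$, which is \eqref{wide}. For $b=0$ this allows
$|c|<2\sqrt3$, compared with $|c|<1/8$ in \cite{DLZ}.
\end{remark}

\end{document}
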